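\documentclass[reqno,11pt]{amsart}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\PO}{\mathscr{P}_1}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Law}{\mathscr{L}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title[McKean--Vlasov SDEs with common noise and strong interaction]
{Exponential ergodicity for strongly interacting McKean--Vlasov SDEs with common noise and partially dissipative coefficients}
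\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider McKean--Vlasov stochastic differential equations (SDEs) with idiosyncratic and common noise. The drift is partially dissipative, and the interaction may be strong enough to produce a phase transition. We prove that if the common noise acts in the directions of the interaction, then, however weak it is, the conditional law has a unique invariant distribution and its semigroup contracts the $L^1$-Wasserstein distance exponentially fast. In particular, for quadratic interaction an additive common noise restores uniqueness in every dimension, at every positive temperature and for every strength of attraction. Earlier results of this kind required a strong attraction together with a small or vanishing idiosyncratic noise. The contraction also holds for the $N$-particle system, with constants independent of $N$, and it yields propagation of chaos uniformly in time. The proofs combine an asymptotic reflection coupling for different drifts with a change of measure on the common noise.
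\end{abstract}

\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Background and main results}

\subsection{Background}
A large population of diffusions in mean-field interaction is described in the limit by a McKean--Vlasov SDE, see \cite{Sz}. When all particles also feel the same random environment, the limiting equation involves the conditional law given that environment, see \cite{CD}. The basic model is
\begin{equation}\label{model}
dX_t=\big[v(X_t)-\alpha(X_t-\langle\mu_t\rangle)\big]\,dt+\sigma\,dW_t+\sigma_0\,dW^0_t,
\qquad \mu_t=\Law(X_t\,|\,W^0).
\end{equation}
Here $W$ and $W^0$ are independent Brownian motions in $\R^n$, called the idiosyncratic and the common noise, $\langle\mu\rangle$ is the mean of $\mu$, $\alpha\ge0$ is the strength of attraction, and $v$ is a confining field such as $v(x)=x-|x|^2x$.

Without common noise, \eqref{model} undergoes a phase transition. Dawson \cite{D} proved that for $n=1$, $v(x)=x-x^3$, $\alpha>0$ and small $\sigma$ there are three stationary laws; see also \cite{HT}. The corresponding $N$-particle system is ergodic, but it needs a time exponential in $N$ to pass from one stable phase to the other \cite{DG}. Mixing uniformly in $N$ and propagation of chaos uniformly in time both fail in this regime. For non-convex confinement they do hold if the interaction is weak, as reflection coupling shows \cite{DEGZ,Eb}.

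For $\sigma_0>0$ the flow $(\mu_t)_{t\ge0}$ is random, and one can ask whether it has a single invariant distribution. The difficulty is that a noise of dimension $n$ has to mix an infinite-dimensional state. Maillet \cite{M} proved that uniqueness is restored when $\sigma=0$ and the attraction is strong. Delarue, Tanr\'e and Maillet \cite{DTM} allowed $\sigma$ to be positive and small, again for a strong attraction to the conditional mean. In these regimes $\mu_t$ stays close to a Dirac mass, so that the dynamics is nearly finite-dimensional. In the opposite regime of weak interaction, Bao and Wang \cite{BW} proved exponential ergodicity for a large class of one-dimensional equations. Uniqueness can also be enforced by other kinds of noise, namely an infinite-dimensional noise added to the Fokker--Planck equation \cite{ABKO}, or a sufficiently strong mixing transport noise \cite{GGM}. These works leave the following problem open.
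\begin{quote}
\emph{Is the measure-valued process in \eqref{model} uniquely and exponentially ergodic for all $\alpha\ge0$, $\sigma>0$ and $\sigma_0>0$?}
\end{quote}
We know of no earlier answer, even for Dawson's one-dimensional model. We give a positive answer in all dimensions, for a wider class of equations and uniformly in the number of particles. Our starting point is the coupling that Sun, Wang and Xie \cite{SWX} used for a different purpose, the averaging of time-inhomogeneous multi-scale SDEs.

\subsection{Main results}
For a Polish metric space $(E,d)$, let $\PO(E)$ be the set of probability measures with finite first moment, and let $\W_d$ be the $L^1$-Wasserstein distance on it. We write $(\PO,\W_1)$ when $E=\R^n$, and we denote by $\mathbf W$ the Wasserstein distance on $\PO(\PO)$ built on $\W_1$. For $x,y\in E_N:=(\R^n)^N$, put
$$
d_N(x,y)=\frac1N\sum_{i=1}^N|x^i-y^i|,\qquad m_x=\frac1N\sum_{i=1}^N\delta_{x^i}.
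$$
Note that $\W_1(m_x,m_y)\le d_N(x,y)$.

Let $U$ be a Euclidean space or, more generally, a separable Hilbert space. Let $W^0$ be a standard (cylindrical) Brownian motion in $U$, and let $W^1,W^2,\dots$ be standard Brownian motions in $\R^n$, all of them independent. For a fixed $\sigma>0$, we study the conditional McKean--Vlasov SDE
\begin{equation}\label{MV}
d\bar X^i_t=b(\bar X^i_t,\mu_t)\,dt+\sigma\,dW^i_t+g(\bar X^i_t)\,dW^0_t,
\qquad \mu_t=\Law(\bar X^i_t\,|\,\F^0_t),
\end{equation}
and the particle system
\begin{equation}\label{PS}
dX^i_t=b(X^i_t,m_{X_t})\,dt+\sigma\,dW^i_t+g(X^i_t)\,dW^0_t,\qquad 1\le i\le N.
\end{equation}
Here $\F^0_t$ is generated by a $\sigma$-field $\F^0_0$ and by $(W^0_s)_{s\le t}$. The initial values $\bar X^i_0$ are integrable and conditionally i.i.d.\ given $\F_0^0$. The Brownian motions are independent of $\F^0_0$ and of the initial values. The coefficient $g(x)$ is a Hilbert--Schmidt operator from $U$ to $\R^n$, with norm $\|g(x)\|$.

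We make three assumptions.

\begin{assumption}\label{A1}
The map $b:\R^n\times\PO\to\R^n$ is Lipschitz on bounded sets, and $g$ is bounded and $L_g$-Lipschitz. There are $K,L,r_0>0$ such that for all $x,y\in\R^n$ and $\mu\in\PO$,
$$
\langle b(x,\mu)-b(y,\mu),x-y\rangle+\tfrac12\|g(x)-g(y)\|^2\le
\begin{cases}L|x-y|^2,&|x-y|\le r_0,\\ -K|x-y|^2,&|x-y|>r_0.\end{cases}
$$
\end{assumption}

\begin{assumption}\label{A2}
There are $L_1,K_0\ge0$ and $K_1\in[0,K)$ such that for all $x\in\R^n$ and $\mu,\nu\in\PO$,
$$
|b(x,\mu)-b(x,\nu)|\le\min\big\{L_1\W_1(\mu,\nu),\ K_0+K_1\W_1(\mu,\nu)\big\}.
$$
\end{assumption}

\begin{assumption}\label{A3}
There is an $L_0$-Lipschitz map $F:\PO\to U$ such that for all $x\in\R^n$ and $\mu,\nu\in\PO$,
$$
\big|b(x,\mu)-b(x,\nu)-g(x)\big(F(\mu)-F(\nu)\big)\big|\le\delta_0\W_1(\mu,\nu),
\qquad \delta_0:=\tfrac18\min\{K,2L\}\,e^{-2Lr_0^2/\sigma^2}.
$$
\end{assumption}

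Assumption \ref{A1} is the partial dissipativity condition. Assumption \ref{A2} says that the confinement dominates the interaction at large distances. Assumption \ref{A3} says that, up to a weak remainder, the interaction pushes the particles in directions in which the common noise also pushes them. The constants $L_0$ and $L_1$ may be arbitrarily large. The case $F=0$ is the usual hypothesis of weak interaction.

We check in Section \ref{S2} that \eqref{MV} and \eqref{PS} are well posed. Let $(P^N_t)_{t\ge0}$ be the semigroup of \eqref{PS} on $E_N$. Let $(Q_t)_{t\ge0}$ be the Markov semigroup on $\PO$ for which $\Law(\mu_t)=\Law(\mu_0)Q_t$.

\begin{theorem}{\rm(\textbf{Exponential contraction})}\label{T1}
Under Assumptions {\rm\ref{A1}--\ref{A3}}, there are $C,\lambda>0$ with the following properties.
\begin{itemize}
\item[{\rm(1)}] For all $N\ge1$, $t\ge0$ and $\gamma,\gamma'\in\PO(E_N)$,
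$$
\W_{d_N}(\gamma P^N_t,\gamma'P^N_t)\le Ce^{-\lambda t}\,\W_{d_N}(\gamma,\gamma').
$$
\item[{\rm(2)}] For all $t\ge0$ and $\Pi,\Pi'\in\PO(\PO)$,
$$
\mathbf W(\Pi Q_t,\Pi'Q_t)\le Ce^{-\lambda t}\,\mathbf W(\Pi,\Pi').
$$
The semigroup $(Q_t)_{t\ge0}$ has exactly one invariant probability measure $\Pi_*$, and $\Pi_*\in\PO(\PO)$.
\end{itemize}
One can take $C=\lambda^{-1}=\exp\big(C_*(1+L_0)^2\big)$, where $C_*$ depends only on $\sigma,K,K_0,K_1,L,L_1,L_g$ and $r_0$.
\end{theorem}

In particular the constants have no further dependence on $n$ or on $\dim U$. Theorem \ref{T1} is a statement about laws. To compare solutions driven by the same noises we add a monotonicity condition.

\begin{assumption}\label{A4}
The dimension is $n=1$, the coefficient $g$ is constant, and $b(x,\mu)\le b(x,\nu)$ whenever $\mu$ is stochastically dominated by $\nu$.
\end{assumption}

Set $\tau_N=N^{-1/2}$ if $n=1$, $\tau_N=N^{-1/2}\log(1+N)$ if $n=2$, and $\tau_N=N^{-1/n}$ if $n\ge3$. For pair interactions, that is when $b(x,\mu)=\int b(x,\delta_y)\,\mu(dy)$, set $\tau_N=N^{-1/2}$ in every dimension. We write $\bar X_t=(\bar X_t^1,\dots,\bar X_t^N)$.

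\begin{theorem}{\rm(\textbf{Uniform propagation of chaos})}\label{T2}
Let Assumptions {\rm\ref{A1}--\ref{A3}} hold, and suppose that $X_0=\bar X_0$ and $\E|\bar X^1_0|^3<\infty$. There is a constant $C'$, independent of $N$, with the following properties.
\begin{itemize}
\item[{\rm(1)}] $\sup_{t\ge0}\W_{d_N}\big(\Law(X_t),\Law(\bar X_t)\big)\le C'\tau_N$.
\item[{\rm(2)}] If Assumption {\rm\ref{A4}} also holds, then $\sup_{t\ge0}\E|X^1_t-\bar X^1_t|\le C'N^{-1/2}$. Moreover, two conditional laws driven by the same $W^0$, with any deterministic initial values $\mu_0,\nu_0\in\PO$, synchronize:
$$
\E\,\W_1(\mu_t,\nu_t)\le Ce^{-\lambda t}\,\W_1(\mu_0,\nu_0),
$$
where $C$ and $\lambda$ are as in Theorem {\rm\ref{T1}}.
\end{itemize}
\end{theorem}

We now give examples. In each of them $v$ is locally Lipschitz and partially dissipative, which means that $b(x,\mu)=v(x)$ and $g=0$ satisfy Assumption \ref{A1}, say with the constant $K_v$ in place of $K$. It need not be a gradient.
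\begin{itemize}
\item[(i)] \emph{Quadratic interaction.} For \eqref{model} with $\sigma,\sigma_0>0$ and $\alpha\ge0$, Assumptions \ref{A1}--\ref{A3} hold with
$$
K=K_v+\alpha,\quad K_0=0,\quad K_1=L_1=\alpha,\quad g=\sigma_0I,\quad F(\mu)=\alpha\langle\mu\rangle/\sigma_0.
$$
So Theorem \ref{T1} solves the problem stated above, with $\lambda\ge\exp(-C_*(1+\alpha/\sigma_0)^2)$. If $n=1$, Assumption \ref{A4} holds too. Thus, in Dawson's model, any $\sigma_0>0$ gives synchronization and pathwise propagation of chaos uniformly in time, at all positive temperatures.

\item[(ii)] \emph{General kernels and finitely many modes.} Let $b(x,\mu)=v(x)+\int k(x,y)\,\mu(dy)$ with $k$ bounded and Lipschitz. Assumptions \ref{A1} and \ref{A2} hold for every bounded Lipschitz $g$, with $K_1=0$. The constants, and hence $\delta_0$, can be chosen uniformly over $\sup\|g\|\le1$ and $L_g\le1$.

Suppose that $k\in C_b^2$ and that $\sup_y\|\nabla_yk(x,y)\|\to0$ as $|x|\to\infty$. A fine Lipschitz partition of unity $\psi_1,\dots,\psi_J$ of a large ball, with points $z_j\in\operatorname{supp}\psi_j$, satisfies
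$$
\sup_{x,y}\Big\|\nabla_yk(x,y)-\sum_{j}\psi_j(x)\nabla_yk(z_j,y)\Big\|\le\delta_0.
$$
Take $U=(\R^n)^J$, $g(x)u=\sigma_0\sum_j\psi_j(x)u_j$ and $F_j(\mu)=\sigma_0^{-1}\int k(z_j,y)\,\mu(dy)$. Then Assumption \ref{A3} holds for all small $\sigma_0>0$. A finite-dimensional common noise of arbitrarily small intensity therefore makes the equation exponentially ergodic.

\item[(iii)] \emph{Convolution kernels and homogeneous noise.} Let $b(x,\mu)=v(x)+k*\mu(x)$ with $k\in H^{s+1}(\R^n;\R^n)$ and $s>1+n/2$. Let $q\in H^1$ be the kernel of $(1-\Delta)^{-s/2}$, so that $k=q*k_1$ with $k_1\in H^1$. Take $U=L^2(\R^n;\R^n)$, $g(x)u=\sigma_0\,q*u(x)$ and $F(\mu)=k_1*\mu/\sigma_0$. Then $g(x)F(\mu)=k*\mu(x)$, and Assumptions \ref{A1}--\ref{A3} hold for every $\sigma_0>0$, with $L_0=\|\nabla k_1\|_{L^2}/\sigma_0$.
\end{itemize}

Remark \ref{sharp} shows that Assumption \ref{A3} cannot be dropped, even for non-degenerate additive common noise. It also shows that the order $\exp(-c/\sigma_0^2)$ of the rate cannot be improved in general. Our constants degenerate as $\sigma\to0$. Our results therefore do not contain the case $\sigma=0$ of \cite{DTM,M}, nor the general nonlinear attraction to the mean allowed in \cite{DTM}.

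\subsection{Approaches}
For an SDE $dY_t=f(t,x,Y_t)\,dt+dW_t$ with a parameter $x$ and a partially dissipative drift, \cite[Lemma 2.1(2)]{SWX} gives the bound
\begin{equation}\label{key}
\W_1\big(\delta_{y_1}P^{x_1}_{s,t},\delta_{y_2}P^{x_2}_{s,t}\big)\le Ce^{-\beta(t-s)}|y_1-y_2|+C|x_1-x_2|.
\end{equation}
It is proved by an asymptotic version of the reflection coupling of \cite{CL,LR}, following \cite{DEGZ,Eb}. What matters for us is that \eqref{key} is insensitive to the way the drift varies in time. This variation may even be random, provided that both copies see the same one.

If the measure plays the role of the parameter, the last term of \eqref{key} can be absorbed only when the interaction is weak. We use the common noise to remove most of that term.

\subsubsection{\textbf{Exponential contraction}}
We work with the particle system and let $N\to\infty$ only at the end.

\textbf{Step 1:} We add the drift $F(m_X)-F(m_Y)$ to the common noise of a second system $Y$. Up to a weak remainder, $Y$ is then driven by the empirical measure of $X$. The asymptotic reflection coupling of the idiosyncratic noises makes $d_N(X_t,Y_t)$ decay exponentially, whatever the strength of the interaction.

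\textbf{Step 2:} The added drift decays at the same rate. By Girsanov's theorem, its cost is bounded uniformly in time and in $N$. It is essential here that a single shift of $W^0$ serves all particles.

\textbf{Step 3:} We combine this with the dissipativity at large distances to get a contraction for a concave function of $d_N$. A short-time smoothing estimate turns it into a contraction for $d_N$ itself.

Steps 2 and 3 follow the scheme of generalized couplings and of the weak Harris theorem \cite{BKS,HMS}. We give a direct argument, since we need a Lipschitz bound with constants free of $N$. Shifting the common noise to absorb a mean-field term is a device known from mean-field games \cite{De,FT}. Changes of measure for conditional McKean--Vlasov SDEs on finite time intervals appear in \cite{H}.

\subsubsection{\textbf{Uniform propagation of chaos}}
The contraction lets us sum the errors made on unit time intervals, and this gives the first part of Theorem \ref{T2}. Under Assumption \ref{A4} the flow preserves order, so that a contraction in law implies a contraction of the synchronous coupling. This link between order and synchronization is in the spirit of \cite{FGS}.

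\medskip

Section \ref{S2} contains the a priori estimates and the construction of the auxiliary system. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S3} and \ref{S4}, respectively.

\section{Preliminaries}\label{S2}

We write $\Lip(\varphi)$ for the Lipschitz constant of $\varphi$, taken with respect to $d_N$ on $E_N$ and to $\W_1$ on $\PO$. On a Polish metric space, $(\PO(E),\W_d)$ is again Polish and
$$
\W_d(\gamma,\gamma')=\sup\{\gamma(\varphi)-\gamma'(\varphi):\Lip(\varphi)\le1\};
$$
see \cite[Chapter 6]{V}. For a continuous local martingale with $M_0=0$ we use Davis' inequality
\begin{equation}\label{Davis}
\E\sup_{t\le T}|M_t|\le3\,\E\langle M\rangle_T^{1/2}.
\end{equation}
Upper bounds on expectations of nonnegative semimartingales are obtained by stopping and Fatou's lemma, without further mention. Put
$$
\Lambda=L+L_1,\qquad \kappa=K-K_1,\qquad
\chi(r)=Lr\,\mathbf 1_{\{r\le r_0\}}-Kr\,\mathbf 1_{\{r>r_0\}}.
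$$

\subsection{A priori estimates}
The following formula is used for all our couplings. We set $z/|z|=0$ when $z=0$.

\begin{lemma}\label{radial}
Let $\eta>0$, let $W$ be a Brownian motion in $\R^n$ independent of $W^0$, and let
$$
dD_t=\beta_t\,dt+2\sigma\varrho_te_t\langle e_t,dW_t\rangle+G_t\,dW^0_t,\qquad e_t=D_t/|D_t|.
$$
Suppose that $\|G_t\|\le L_g|D_t|$, that $0\le\varrho_t\le1$, and that $\varrho_t=0$ whenever $|D_t|\le\eta/2$. Then
$$
d|D_t|=\zeta_t\,dt+2\sigma\varrho_t\langle e_t,dW_t\rangle+\langle e_t,G_t\,dW^0_t\rangle,
\qquad
\zeta_t\le\mathbf 1_{\{D_t\ne0\}}\Big(\langle e_t,\beta_t\rangle+\frac{\|G_t\|^2}{2|D_t|}\Big).
$$
\end{lemma}

\begin{proof}
Apply It\^o's formula to $(|D_t|^2+\epsilon^2)^{1/2}$ and let $\epsilon\to0$. The gradient is bounded by $1$ and tends to $e_t$. The second order term due to $W$ equals $2\sigma^2\varrho_t^2\epsilon^2(|D_t|^2+\epsilon^2)^{-3/2}$, which tends to $0$ uniformly. The second order term due to $W^0$ converges pointwise. It is nonnegative and at most $\mathbf 1_{\{D_t\neq0\}}\|G_t\|^2/(2|D_t|)\le L_g^2|D_t|/2$. The claim follows by dominated convergence.
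\end{proof}

\begin{lemma}\label{apriori}
Under Assumptions {\rm\ref{A1}} and {\rm\ref{A2}}, the system \eqref{PS} has a unique non-explosive strong solution, and the following hold.
\begin{itemize}
\item[{\rm(1)}] For each $q\ge2$ there is $C_q$, independent of $N$, such that
$$
\sup_{t\ge0}\E\,m_{X_t}(|\cdot|^q)\le C_q\big(1+\E\,m_{X_0}(|\cdot|^q)\big).
$$
\item[{\rm(2)}] With $C_0=((L+K)r_0+K_0)/\kappa$, every Lipschitz $\varphi$ satisfies
$$
|P^N_t\varphi(x)-P^N_t\varphi(y)|\le\Lip(\varphi)\min\big\{e^{\Lambda t}d_N(x,y),\ e^{-\kappa t}d_N(x,y)+C_0\big\}.
$$
\item[{\rm(3)}] Every measurable $\varphi:E_N\to[0,1]$ satisfies $\Lip(P^N_1\varphi)\le Ne^\Lambda/\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The coefficients of \eqref{PS} are locally Lipschitz. By Assumptions \ref{A1} and \ref{A2}, for some constant $c$,
$$
\langle z,b(z,\mu)\rangle\le-K|z|^2+K_1|z|\,\mu(|\cdot|)+c|z|,\qquad z\in\R^n,\ \mu\in\PO.
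$$
Let $V(x)=m_x(|\cdot|^q)$. H\"older's inequality gives $m_x(|\cdot|^{q-1})\,m_x(|\cdot|)\le V(x)$. Since $g$ is bounded, Young's inequality shows that the generator of \eqref{PS}, applied to $V$, is at most $-\frac{q\kappa}2V+c_q$, with $c_q$ independent of $N$. This gives non-explosion and the moment bound.

(2) Let $X$ and $Y$ start from $x$ and $y$ and be driven by the same noises. By Lemma \ref{radial} with $\varrho=0$, the drift of $|X^i_t-Y^i_t|$ is at most
$$
\chi(|X^i_t-Y^i_t|)+\min\big\{L_1d_N(X_t,Y_t),\,K_0+K_1d_N(X_t,Y_t)\big\}.
$$
We have $\chi(r)\le\min\{Lr,\,-Kr+(L+K)r_0\}$. Averaging over $i$, we see that the drift of $d_N(X_t,Y_t)$ is at most $\Lambda d_N(X_t,Y_t)$, and also at most $-\kappa d_N(X_t,Y_t)+\kappa C_0$. The two bounds follow.

(3) This is the classical reflection argument \cite{LR,PW}. Let $|\cdot|_2$ be the Euclidean norm of $\R^{nN}$. Use the same $W^0$ for $X$ and $Y$, and reflect $(W^1,\dots,W^N)$ along the direction of $X-Y$ until the meeting time $\tau$. After $\tau$, let the two systems coincide.

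Since $Nd_N(x,y)^2\le|x-y|_2^2$, the process $Z=|X-Y|_2$ satisfies, before $\tau$,
$$
dZ_t\le\Lambda Z_t\,dt+dM_t,\qquad d\langle M\rangle_t\ge4\sigma^2\,dt.
$$
On $\{\tau>1\}$, the local martingale $\int_0^te^{-\Lambda s}\,dM_s$ thus stays above $-Z_0$ on $[0,1]$, while its bracket reaches $s_0:=4\sigma^2e^{-2\Lambda}$. By time change and the reflection principle,
$$
\PP(\tau>1)\le Z_0\sqrt{2/(\pi s_0)}\le Z_0e^\Lambda/\sigma.
$$
It remains to note that $Z_0\le Nd_N(x,y)$.
\end{proof}

We turn to \eqref{MV}. The general framework is that of \cite[Section 2.1]{CD}. Put
$$
\varepsilon_N(t)=\E\big|b(\bar X^1_t,m_{\bar X_t})-b(\bar X^1_t,\mu_t)\big|.
$$
Let $(X^{(s)}_t)_{t\ge s}$ be the solution to \eqref{PS} with $X^{(s)}_s=\bar X_s$, driven by the same noises as $\bar X$.

\begin{lemma}\label{limit}
Under Assumptions {\rm\ref{A1}} and {\rm\ref{A2}}, equation \eqref{MV} has a unique solution such that $\E\sup_{t\le T}|\bar X^i_t|<\infty$ for all $T$. The variables $\bar X^i_t$ are conditionally i.i.d.\ given $\F^0_t$, and
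\begin{equation}\label{finite}
\E\,d_N(X^{(s)}_t,\bar X_t)\le\int_s^te^{\Lambda(t-u)}\varepsilon_N(u)\,du,\qquad 0\le s\le t.
\end{equation}
For fixed $t$, both $\E|X^{(0),1}_t-\bar X^1_t|$ and $\E\,\W_1(m_{X^{(0)}_t},\mu_t)$ tend to $0$ as $N\to\infty$. There is a Markov semigroup $(Q_t)_{t\ge0}$ on $\PO$ with $\Law(\mu_t)=\Law(\mu_0)Q_t$. For Lipschitz $\Phi:\PO\to\R$ and $\varphi_N(x)=\Phi(m_x)$,
\begin{equation}\label{Qt}
Q_t\Phi(\mu)=\lim_{N\to\infty}\mu^{\otimes N}(P^N_t\varphi_N).
\end{equation}
\end{lemma}

\begin{proof}
We use Picard iteration. Let $Z$ be a continuous process, adapted to $\F^0_t$, $\bar X_0^i$ and $W^i$, with $\E\sup_{t\le T}|Z_t|<\infty$. The flow $\Law(Z_t|\F^0_t)$ has a $\W_1$-continuous version. Inserting it for $\mu_t$ in \eqref{MV} gives an SDE with random, locally Lipschitz coefficients. Its solution $\mathcal SZ$ does not explode and has an integrable supremum on $[0,T]$, by the drift bound in the proof of Lemma \ref{apriori}(1). Lemma \ref{radial}, \eqref{Davis} and Gronwall's inequality give
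$$
\E\sup_{s\le t}|\mathcal SZ_s-\mathcal SZ'_s|\le c_T\int_0^t\E\sup_{u\le s}|Z_u-Z'_u|\,ds,\qquad t\le T.
$$
So $\mathcal S$ has a unique fixed point. The iteration produces the same flow $(\mu_t)$ for every $i$, and conditionally i.i.d.\ solutions.

By Lemma \ref{radial}, the drift of $|X^{(s),i}_t-\bar X^i_t|$ is at most
$$
L|X^{(s),i}_t-\bar X^i_t|+L_1d_N(X^{(s)}_t,\bar X_t)+\big|b(\bar X^i_t,m_{\bar X_t})-b(\bar X^i_t,\mu_t)\big|.
$$
Averaging over $i$ gives \eqref{finite}. Next,
$$
\varepsilon_N(t)\le L_1\E\,\W_1(m_{\bar X_t},\mu_t)\le2L_1\E|\bar X^1_t|,
$$
and the middle term tends to $0$ by the conditional law of large numbers. The two convergences now follow from \eqref{finite}, exchangeability and dominated convergence.

Define $Q_t(\mu,\cdot)$ as the law of $\mu_t$ when $\mu_0=\mu$. Then \eqref{Qt} holds, and it shows that $Q_t$ is a kernel. For random $\mu_0$ and bounded Lipschitz $\Phi$ we obtain
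$$
\E\,\Phi(\mu_t)=\lim_{N\to\infty}\E\,\mu_0^{\otimes N}(P^N_t\varphi_N)=\E\,Q_t\Phi(\mu_0).
$$
Restarting \eqref{MV} at time $s$, with $\F^0_s$ in place of $\F^0_0$, gives $Q_{s+t}=Q_sQ_t$.
\end{proof}

\subsection{An auxiliary system and its asymptotic reflection coupling}\label{Saux}
Let Assumptions \ref{A1}--\ref{A3} hold. Fix $T>0$ and $x\ne y$ in $E_N$. For $\eta\in(0,r_0]$, to be chosen below, take Lipschitz functions $\pi,\hat\pi:\R_+\to[0,1]$ such that
$$
\pi^2+\hat\pi^2=1,\qquad \pi=0\ \text{on }[0,\eta/2],\qquad \pi=1\ \text{on }[\eta,\infty).
$$
Let $\hat W^1,\dots,\hat W^N$ be further independent Brownian motions in $\R^n$. Consider the system
\begin{equation}\label{aux}
\left\{\begin{aligned}
dX^i_t&=b(X^i_t,m_{X_t})\,dt+g(X^i_t)\,dW^0_t
+\sigma\big[\pi(r^i_t)\,dW^i_t+\hat\pi(r^i_t)\,d\hat W^i_t\big],\\
dY^i_t&=b(Y^i_t,m_{Y_t})\,dt+g(Y^i_t)\big(dW^0_t+u_t\,dt\big)\\
&\qquad+\sigma\big[\pi(r^i_t)\big(dW^i_t-2e^i_t\langle e^i_t,dW^i_t\rangle\big)+\hat\pi(r^i_t)\,d\hat W^i_t\big],
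\end{aligned}\right.
\end{equation}
with $(X_0,Y_0)=(x,y)$, where
$$
r^i_t=|X^i_t-Y^i_t|,\qquad e^i_t=(X^i_t-Y^i_t)/r^i_t,\qquad u_t=F(m_{X_t})-F(m_{Y_t}).
$$
The coefficients are locally Lipschitz. By L\'evy's characterization, the $N$ square brackets in the equations for $X$ are the differentials of independent Brownian motions, independent of $W^0$. The same is true for $Y$. So $X$ solves \eqref{PS}, while $Y$ solves \eqref{PS} with a shifted common noise.

We use the concave function from the proof of \cite[Lemma 2.1(2)]{SWX}:
$$
h(r)=1-e^{-c_1r}+c_2r,\qquad c_1=2Lr_0/\sigma^2,\qquad c_2=c_1e^{-c_1r_0}.
$$
It satisfies $c_2\le h'\le2c_1$ and $c_2r\le h(r)\le2c_1r$. Put
$$
\beta=c_2\min\{K,2L\}=8c_1\delta_0,\qquad c_3=2c_1L+\beta,\qquad w(r)=r+\sqrt{r/N}.
$$

\begin{lemma}\label{coupling}
There is $C_1\ge1$, depending only on $\sigma,K,L,L_g$ and $r_0$, with the following property. For $\eta$ small enough, the solution to \eqref{aux} exists on $[0,T]$, and $d_t:=d_N(X_t,Y_t)$ satisfies
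$$
\E\,d_T\le C_1e^{-\delta_0T}d_0,\qquad
\E\Big(\int_0^Td_t^2\,dt\Big)^{1/2}\le C_1w(d_0).
$$
\end{lemma}

\begin{proof}
(i) We first show that for all $r\ge0$,
\begin{equation}\label{ode}
\chi(r)h'(r)+2\sigma^2\pi(r)^2h''(r)\le-\tfrac\beta2\big(r+r_0\pi(r)^2\big)+c_3\eta.
\end{equation}
If $r>r_0$, the left side is at most $-Kc_2r\le-\beta r$, which suffices.

If $r\le r_0$, then $h'(r)\le2c_1e^{-c_1r}$. Hence
$$
\chi(r)h'(r)\le\sigma^2c_1^2e^{-c_1r}=-\sigma^2h''(r),
\qquad
\sigma^2h''(r)\le-\sigma^2c_1c_2\le-\beta r_0.
$$
For $\eta\le r\le r_0$ the left side of \eqref{ode} is therefore at most $-\beta r_0$. For $r<\eta$ it is at most $2c_1L\eta-\beta r_0\pi(r)^2$. In both cases \eqref{ode} follows.

(ii) The drift of $X^i_t-Y^i_t$ is
$$
\big[b(X^i_t,m_{X_t})-b(Y^i_t,m_{X_t})\big]+\big[b(Y^i_t,m_{X_t})-b(Y^i_t,m_{Y_t})-g(Y^i_t)u_t\big].
$$
The first bracket involves a single measure, so Assumption \ref{A1} applies to it. By Assumption \ref{A3}, the second has norm at most $\delta_0d_t$. By Lemma \ref{radial}, the drift of $r^i_t$ is at most $\chi(r^i_t)+\delta_0d_t$, and its bracket grows at a rate at least $4\sigma^2\pi(r^i_t)^2$. Set
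$$
\Psi_t=\frac1N\sum_{i=1}^Nh(r^i_t),\qquad \Gamma_t=\frac1N\sum_{i=1}^N\pi(r^i_t)^2.
$$
It\^o's formula, \eqref{ode} and the identity $2c_1\delta_0=\beta/4$ give, up to the explosion time,
\begin{equation}\label{Psi}
d\Psi_t\le\Big(-\frac\beta4d_t-\frac{\beta r_0}2\Gamma_t+c_3\eta\Big)dt+dM_t,
\end{equation}
where
$$
dM_t=\frac1N\sum_{i=1}^Nh'(r^i_t)\Big(2\sigma\pi(r^i_t)\langle e^i_t,dW^i_t\rangle
+\big\langle e^i_t,(g(X^i_t)-g(Y^i_t))\,dW^0_t\big\rangle\Big).
$$
Since the $W^i$ are independent,
\begin{equation}\label{bracket}
d\langle M\rangle_t\le\Big(\frac{16c_1^2\sigma^2}N\Gamma_t+4c_1^2L_g^2d_t^2\Big)dt.
\end{equation}
By \eqref{Psi}, $\Psi$ is dominated on $[0,T]$ by a nonnegative local martingale, so it is almost surely bounded there. As $X$ does not explode, neither does $Y$.

Now choose $\eta$ so that $c_3\eta Te^{\delta_0T}\le c_1d_0$. We have $c_2d_t\le\Psi_t\le2c_1d_t$, and so $\beta d_t/4\ge\delta_0\Psi_t$. Thus \eqref{Psi} yields
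\begin{equation}\label{L1}
c_2\,\E\,d_T\le3c_1e^{-\delta_0T}d_0,\qquad
\E\int_0^T\Big(\frac\beta4d_t+\frac{\beta r_0}2\Gamma_t\Big)dt\le3c_1d_0.
\end{equation}
This proves the first assertion.

(iii) Let $S$ be the minimum of $T$ and the exit time of $(X,Y)$ from a large ball. Then $A=(\int_0^Sd_t^2\,dt)^{1/2}$ is bounded. In this step $c$ denotes constants that depend only on $\sigma,K,L$ and $r_0$. By \eqref{Psi}, \eqref{Davis}, \eqref{bracket}, Jensen's inequality and \eqref{L1},
$$
c_2\,\E\sup_{t\le S}d_t\le3c_1d_0+3\,\E\langle M\rangle_S^{1/2}
\le3c_1d_0+c\sqrt{d_0/N}+6c_1L_g\,\E A.
$$
On the other hand, for every $\epsilon>0$,
$$
A\le\Big(\sup_{t\le S}d_t\cdot\int_0^Sd_t\,dt\Big)^{1/2}\le\epsilon\sup_{t\le S}d_t+\frac1\epsilon\int_0^Td_t\,dt.
$$
Take $\epsilon=c_2/(12c_1(1+L_g))$ and use \eqref{L1} again. We get $\E A\le\frac12\E A+c(1+L_g)w(d_0)$. Letting the radius of the ball tend to infinity proves the second assertion.
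\end{proof}

\subsection{Removing the shift of the common noise}
We keep the process $(X,Y)$ of Lemma \ref{coupling}, and define
$$
R_t=\exp\Big(-\int_0^t\langle u_s,dW^0_s\rangle-\frac12\int_0^t|u_s|^2\,ds\Big),\qquad \theta=\min\{R_T,1\}.
$$

\begin{lemma}\label{girsanov}
Let $z=C_1L_0\,w(d_N(x,y))$. Then
\begin{equation}\label{theta}
\E(1-\theta)\le4z,\qquad \E\,\theta\ge\tfrac12e^{-12z-8z^2}.
\end{equation}
Moreover, for every measurable $\varphi:E_N\to[0,1]$,
\begin{equation}\label{compare}
P^N_T\varphi(x)-P^N_T\varphi(y)\le\E(1-\theta)+\E|\varphi(X_T)-\varphi(Y_T)|.
\end{equation}
\end{lemma}

\begin{proof}
Let $I=\int_0^T\langle u_t,dW^0_t\rangle$ and $J=\int_0^T|u_t|^2\,dt$. Since $|u_t|\le L_0d_t$, Lemma \ref{coupling} gives $\E\sqrt J\le z$. By \eqref{Davis}, $\E|I|\le3z$. Now
$$
1-\theta\le\min\{1,|I|+J/2\}\le|I|+\sqrt J,
$$
which proves the first bound in \eqref{theta}. By Markov's inequality, the event $\{\sqrt J\le4z,\ |I|\le12z\}$ has probability at least $1/2$. This proves the second bound.

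Let $S_l$ be the exit time of $(X,Y)$ from the ball of radius $l$. The process $u$ is bounded before $S_l$, so $R_{T\wedge S_l}\PP$ is a probability measure. Under it, $W^0_t+\int_0^{t\wedge S_l}u_s\,ds$ and the $N$ idiosyncratic noises of $Y$ are independent Brownian motions on $[0,T]$. By pathwise uniqueness, $Y$ coincides up to time $T\wedge S_l$ with the solution to \eqref{PS} that starts from $y$ and is driven by these noises. Therefore
$$
\E\big[R_T\varphi(Y_T)\mathbf 1_{\{S_l>T\}}\big]\le P^N_T\varphi(y).
$$
Letting $l\to\infty$, we obtain $\E[\theta\varphi(Y_T)]\le P^N_T\varphi(y)$. We also have
$$
P^N_T\varphi(x)=\E\,\varphi(X_T)\le\E(1-\theta)+\E[\theta\varphi(X_T)].
$$
Subtracting gives \eqref{compare}.
\end{proof}

\section{Proof of the exponential contraction}\label{S3}

The estimates of Lemmas \ref{apriori}(2) and \ref{girsanov} come from different couplings. We combine them by splitting the test function.

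\begin{lemma}\label{split}
Suppose that $|\varphi(x)-\varphi(y)|\le A+B\,d_N(x,y)$ for all $x,y\in E_N$. Then $\varphi=\varphi_1+\varphi_2$ with $0\le\varphi_1\le A$ and $\Lip(\varphi_2)\le B$.
\end{lemma}

\begin{proof}
The function $\varphi_2(x)=\inf_y\{\varphi(y)+B\,d_N(x,y)\}$ lies between $\varphi-A$ and $\varphi$, and it is $B$-Lipschitz.
\end{proof}

We now fix several constants, none of which depends on $N$. Let $\ell=1+L_0$ and
$$
R=\max\{1,4C_0\},\qquad a=16C_1\ell,\qquad z_1=2C_1\ell R,\qquad p=\tfrac12e^{-12z_1-8z_1^2}.
$$
Let $T$ be the smallest number in $[1,\infty)$ such that
\begin{equation}\label{T}
e^{-\kappa T}\le\tfrac14,\qquad 6aC_1R\,e^{-\delta_0T/2}\le\tfrac p4.
\end{equation}
Finally, put
$$
a'=\frac{p\,e^{-\Lambda T}}{4R},\qquad f(r)=\min\{1,a\,w(r)\}+a'r.
$$
The numbers $\log a$, $\log(1/p)$, $T$ and $\log(1/a')$ are all bounded by $c\,\ell^2$, where $c$ depends only on the parameters listed at the end of Theorem \ref{T1}.

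\begin{proposition}\label{step}
Let Assumptions {\rm\ref{A1}--\ref{A3}} hold. If $|\varphi(x)-\varphi(y)|\le f(d_N(x,y))$ for all $x,y\in E_N$, then
$$
|P^N_T\varphi(x)-P^N_T\varphi(y)|\le(1-a'/4)\,f(d_N(x,y)),\qquad x,y\in E_N.
$$
\end{proposition}

\begin{proof}
By Lemma \ref{split}, $\varphi=\varphi_1+\varphi_2$ with $0\le\varphi_1\le1$ and $\Lip(\varphi_2)\le a'$. Since $a'\le1\le a$,
$$
|\varphi_1(x)-\varphi_1(y)|\le f(d_N(x,y))+a'd_N(x,y)\le3a\,w(d_N(x,y)).
$$
Fix $x\ne y$. Put $r=d_N(x,y)$ and $\Delta_j=P^N_T\varphi_j(x)-P^N_T\varphi_j(y)$ for $j=1,2$. By symmetry it is enough to bound $\Delta_1+\Delta_2$ from above.

The function $w$ is concave and increasing, so Lemma \ref{coupling} gives
$$
\E\,w(d_T)\le w(C_1e^{-\delta_0T}r)\le C_1e^{-\delta_0T/2}w(r).
$$
Together with \eqref{compare} and \eqref{T}, this shows that
\begin{equation}\label{D1}
\Delta_1\le\E(1-\theta)+\frac{p}{8R}\,w(r).
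\end{equation}
Lemma \ref{apriori}(2) and the choice of $T$, $R$ and $a'$ give
\begin{equation}\label{D2}
\Delta_2\le\min\Big\{\frac r4,\ \frac{a'(r+R)}4\Big\}.
\end{equation}
We distinguish three cases.

\emph{Case 1: $a\,w(r)\le1$.} By \eqref{theta}, $\E(1-\theta)\le4C_1L_0w(r)\le a\,w(r)/4$. The second term in \eqref{D1} and the bound $r/4$ in \eqref{D2} are also at most $a\,w(r)/4$. Hence $\Delta_1+\Delta_2\le\frac34a\,w(r)\le\frac34f(r)$.

\emph{Case 2: $a\,w(r)>1$ and $r\le R$.} Here $w(r)\le2R$, so $z\le z_1$ in Lemma \ref{girsanov}, and $\E\,\theta\ge p$. By \eqref{D1} and \eqref{D2},
$$
\Delta_1+\Delta_2\le1-p+\frac p4+\frac{a'R}2\le1-\frac p2\le\Big(1-\frac p2\Big)f(r).
$$

\emph{Case 3: $r>R$.} Now $f(r)=1+a'r$. We use $\Delta_1\le1$ and $\Delta_2\le a'r/2$. The function $s\mapsto(1+s/2)/(1+s)$ is decreasing, and $a'r\ge a'$. Therefore
$$
\frac{\Delta_1+\Delta_2}{f(r)}\le\frac{1+a'/2}{1+a'}\le1-\frac{a'}4.
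$$
Since $a'\le p\le1$, the assertion holds in all three cases.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T1}$]
(1) Let $\Lip(\varphi)\le1$. Then $a'\varphi$ satisfies the hypothesis of Proposition \ref{step}. We apply the proposition $j$ times and use $f(r)\le2a\,w(r)\le3a(r+1/N)$. For $\psi=P^N_{jT}\varphi$ this gives
$$
|\psi(x)-\psi(y)|\le A_j\Big(\frac1N+d_N(x,y)\Big),\qquad A_j:=\frac{3a}{a'}\,e^{-a'j/4}.
$$
By Lemma \ref{split}, $\psi=\psi_1+\psi_2$ with $0\le\psi_1\le A_j/N$ and $\Lip(\psi_2)\le A_j$. The factor $1/N$ cancels the factor $N$ in Lemma \ref{apriori}(3). Using also Lemma \ref{apriori}(2), we obtain
$$
\Lip(P^N_1\psi)\le A_je^\Lambda(1+\sigma^{-1}).
$$
For $t\ge1$ write $t=s+1+jT$ with $0\le s<T$, and put $\lambda=a'/(4T)$. Lemma \ref{apriori}(2) gives
$$
\Lip(P^N_t\varphi)\le e^{\Lambda(T+1)}(1+\sigma^{-1})A_j
\le\frac{6a}{a'}\,e^{\Lambda(T+1)}(1+\sigma^{-1})\,e^{-\lambda t}.
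$$
For $t\le1$ we have $\Lip(P^N_t\varphi)\le e^\Lambda$. Altogether,
\begin{equation}\label{lip}
\Lip(P^N_t\varphi)\le Ce^{-\lambda t}\,\Lip(\varphi),\qquad t\ge0,\ N\ge1,
\end{equation}
where both $C$ and $\lambda^{-1}$ are at most $\exp(C_*\ell^2)$. Assertion (1) follows by duality.

(2) Let $\Phi$ be $1$-Lipschitz on $\PO$. Then $\varphi_N(x)=\Phi(m_x)$ is $1$-Lipschitz on $E_N$. Taking the $N$-fold product of an optimal coupling shows that $\W_{d_N}(\mu^{\otimes N},\nu^{\otimes N})\le\W_1(\mu,\nu)$. Hence \eqref{Qt} and \eqref{lip} give
$$
|Q_t\Phi(\mu)-Q_t\Phi(\nu)|\le Ce^{-\lambda t}\,\W_1(\mu,\nu),
$$
and the contraction follows by duality.

Since $\E\,\W_1(\mu_t,\delta_0)=\E|\bar X^1_t|<\infty$, the map $\Pi\mapsto\Pi Q_t$ sends the complete space $\PO(\PO)$ into itself. For large $t$ it is a strict contraction, so it has a unique fixed point $\Pi_*$. The maps commute, so $\Pi_*$ is invariant for all $t$.

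For every $\mu\in\PO$ and every bounded Lipschitz $\Phi$ we now have $Q_t\Phi(\mu)\to\Pi_*(\Phi)$. If $\Pi$ is any invariant probability measure on $\PO$, dominated convergence gives $\Pi(\Phi)=\Pi(Q_t\Phi)\to\Pi_*(\Phi)$. Thus $\Pi=\Pi_*$.
\end{proof}

\begin{remark}\label{sharp}
(i) \emph{Assumption {\rm\ref{A3}} cannot be dropped.} Let $n=1$, $\sigma>0$, $g=\sigma_0>0$ and
$$
b(x,\mu)=-x-A\int\sin(x-y)\,\mu(dy).
$$
Assumptions \ref{A1} and \ref{A2} hold. For $s\in[-1,1]$, let $\nu_s$ be the symmetric probability measure with density proportional to $\exp((2As\cos y-y^2)/\sigma^2)$. As $A\to\infty$, we have $\nu_{\pm1/2}(\cos)\to\pm1$. So for large $A$ the equation $\nu_s(\cos)=s$ has a solution in $(1/2,1)$ and another in $(-1,-1/2)$.

For either solution, let $Y$ and $Z$ be independent stationary solutions to
$$
dY_t=(-Y_t-As\sin Y_t)\,dt+\sigma\,dW^1_t,\qquad dZ_t=-Z_t\,dt+\sigma_0\,dW^0_t,
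$$
and let $\F_0^0$ be generated by $Z_0$. Then $Y+Z$ solves \eqref{MV}, and $\mu_t$ is the translate of $\nu_s$ by $Z_t$. This gives two different invariant distributions, for every $\sigma_0>0$.

If the additive common noise is replaced by $g(x)=\sigma_0(\sin x,\cos x)$, then Assumption \ref{A3} holds with $F(\mu)=A\sigma_0^{-1}(-\mu(\cos),\mu(\sin))$. Theorem \ref{T1} then applies to the same drift.

(ii) \emph{The dependence of $\lambda$ on $L_0$ has the right order.} Let $n=1$, $g=\sigma_0$ and $b(x,\mu)=-x+2\tanh\langle\mu\rangle$. Then $L_0=2/\sigma_0$, and the other constants do not depend on $\sigma_0$. The mean $Z_t=\langle\mu_t\rangle$ is the reversible double-well diffusion
$$
dZ_t=(2\tanh Z_t-Z_t)\,dt+\sigma_0\,dW^0_t.
$$
A contraction as in Theorem \ref{T1}(2) makes the semigroup of $Z$ contract Lipschitz constants at rate $\lambda$. By the spectral theorem, $\lambda$ is then at most the spectral gap of $Z$. Testing the Poincar\'e inequality with a function equal to $\pm1$ near the two wells bounds this gap by $e^{-c/\sigma_0^2}$, for some $c>0$ and all small $\sigma_0$.
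\end{remark}

\section{Proof of the uniform propagation of chaos}\label{S4}

We first bound the error $\varepsilon_N$ in \eqref{finite} uniformly in time.

\begin{lemma}\label{rate}
If Assumptions {\rm\ref{A1}} and {\rm\ref{A2}} hold and $\E|\bar X^1_0|^3<\infty$, then $\sup_{t\ge0}\varepsilon_N(t)\le c\,\tau_N$, with $c$ independent of $N$.
\end{lemma}

\begin{proof}
By exchangeability and Lemma \ref{apriori}(1), $\E|X^{(0),1}_t|^3$ is bounded in $t$ and $N$. Lemma \ref{limit} and Fatou's lemma then give $\sup_t\E|\bar X^1_t|^3<\infty$.

We use \cite[Theorem 1]{FG} with $p=1$ and $q=3$. It states that the expected $\W_1$-distance between a law $\mu$ on $\R^n$ and the empirical measure of $N$ independent samples is at most $c_n\,\mu(|\cdot|^3)^{1/3}$ times $N^{-1/2}$, $N^{-1/2}\log(1+N)$ or $N^{-1/n}$, according as $n=1$, $n=2$ or $n\ge3$. Applying it conditionally on $\F^0_t$, and recalling that $\varepsilon_N(t)\le L_1\E\,\W_1(m_{\bar X_t},\mu_t)$, we obtain the claim for general $b$.

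For a pair interaction, $\varepsilon_N(t)=\E|N^{-1}\sum_{j=1}^N\xi_j|$, where
$$
\xi_j=b(\bar X^1_t,\delta_{\bar X^j_t})-b(\bar X^1_t,\mu_t).
$$
Given $\F^0_t$ and $\bar X^1_t$, the variables $\xi_j$ with $j\ge2$ are independent and centered. Their conditional second moments are at most $L_1^2\mu_t(|\cdot|^2)$. Also $\E|\xi_1|\le2L_1\E|\bar X^1_t|$. Hence $\varepsilon_N(t)\le3L_1N^{-1/2}(\E|\bar X^1_t|^2)^{1/2}$.
\end{proof}

Let $X^x$ denote the solution to \eqref{PS} started from $x$, with the same noises for all $x$.

\begin{lemma}\label{order}
Under Assumptions {\rm\ref{A1}--\ref{A4}},
$$
\E\,d_N(X^x_t,X^y_t)\le Ce^{-\lambda t}d_N(x,y),\qquad x,y\in E_N,\ t\ge0.
$$
\end{lemma}

\begin{proof}
We first check that the flow preserves the coordinatewise order. Let $x\le y$, and write $X=X^x$, $Y=X^y$ and $Z^i=(X^i-Y^i)_+$. The noise is additive, so $X-Y$ is continuously differentiable. By Assumptions \ref{A4} and \ref{A2},
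$$
b(Y^i_t,m_{X_t})\le b(Y^i_t,m_{X_t\vee Y_t})\le b(Y^i_t,m_{Y_t})+\frac{L_1}N\sum_{j=1}^NZ^j_t.
$$
With Assumption \ref{A1}, this gives $\frac d{dt}\sum_iZ^i_t\le\Lambda\sum_iZ^i_t$ for almost every $t$. Hence $Z=0$.

For general $x$ and $y$, both $X^x_t$ and $X^y_t$ therefore lie between $X^{x\wedge y}_t$ and $X^{x\vee y}_t$. The function $\varphi(x)=N^{-1}\sum_ix^i$ is $1$-Lipschitz, so \eqref{lip} yields
$$
\E\,d_N(X^x_t,X^y_t)\le P^N_t\varphi(x\vee y)-P^N_t\varphi(x\wedge y)\le Ce^{-\lambda t}d_N(x\vee y,x\wedge y).
$$
The last distance equals $d_N(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T2}$]
Fix $t>0$ and let $l=\lceil t\rceil$. Put $t_0=0$ and $t_j=t-(l-j)$ for $1\le j\le l$. Then $X^{(t_0)}_t=X_t$ and $X^{(t_l)}_t=\bar X_t$. By \eqref{finite} and Lemma \ref{rate},
\begin{equation}\label{onestep}
\E\,d_N\big(X^{(t_{j-1})}_{t_j},X^{(t_j)}_{t_j}\big)\le c\,e^\Lambda\tau_N,\qquad 1\le j\le l.
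\end{equation}
After time $t_j$, both $X^{(t_{j-1})}$ and $X^{(t_j)}$ solve \eqref{PS}, and the increments of the noises are independent of their values at $t_j$.

(1) Theorem \ref{T1}(1), \eqref{onestep} and the triangle inequality give
$$
\W_{d_N}\big(\Law(X_t),\Law(\bar X_t)\big)
\le\sum_{j=1}^lCe^{-\lambda(l-j)}c\,e^\Lambda\tau_N
\le\frac{Cc\,e^\Lambda}{1-e^{-\lambda}}\,\tau_N.
$$

(2) Under Assumption \ref{A4} we may use Lemma \ref{order} in place of Theorem \ref{T1}(1). The same sum then bounds $\E\,d_N(X_t,\bar X_t)$. This expectation equals $\E|X^1_t-\bar X^1_t|$ by exchangeability, and $\tau_N=N^{-1/2}$ because $n=1$.

For the last assertion, let $(\bar X^i_0,\bar Y^i_0)$ be i.i.d.\ optimal couplings of $\mu_0$ and $\nu_0$. Drive both families of solutions to \eqref{MV} by the same noises. Applying Lemma \ref{order} to the two particle systems with these initial values, and letting $N\to\infty$ by Lemma \ref{limit}, we obtain
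$$
\E\,\W_1(\mu_t,\nu_t)\le\E|\bar X^1_t-\bar Y^1_t|\le Ce^{-\lambda t}\,\W_1(\mu_0,\nu_0).\qedhere
$$
\end{proof}

\end{document}
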